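\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\title[A short construction of self-similar Navier--Stokes solutions]
{A short construction of smooth forward self-similar\\ Navier--Stokes solutions in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lai, Zhang, and Zheng recently proved that every divergence-free, $(-1)$-homogeneous velocity field on $\R^n$ ($n\ge5$) that is smooth away from the origin generates a smooth forward self-similar Navier--Stokes solution.
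We give a short proof of their theorem that uses only smooth, decaying profiles.
For such profiles, one Morrey norm and one weighted energy of the deviation from a Picard iterate bound each other with a sublinear net exponent.
A blow-up argument turns the resulting integral bounds into a pointwise a priori estimate, and the Leray--Schauder theorem supplies the solution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about scale-invariant solutions of the incompressible Navier--Stokes equations
\begin{equation}\label{eq:NS}
 \partial_tu-\Delta u+(u\cdot\nabla)u+\nabla p=0,\qquad \dv u=0
 \qquad\text{on }(0,\infty)\times\R^n .
\end{equation}
These are the forward self-similar solutions
\begin{equation}\label{eq:similarity}
 u(t,x)=\frac1{\sqrt t}\,U\Bigl(\frac x{\sqrt t}\Bigr),\qquad
 p(t,x)=\frac1t\,\Pi\Bigl(\frac x{\sqrt t}\Bigr).
\end{equation}
With $\cL:=-\Delta-\frac12y\cdot\nabla-\frac12$, their profiles are governed by
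\begin{equation}\label{eq:profile}
 \cL U+(U\cdot\nabla)U+\nabla\Pi=0,\qquad \dv U=0\qquad\text{on }\R^n,
\end{equation}
and the initial velocity $u_0$ prescribes the behavior of $U$ at infinity.
We call $u_0$ \emph{admissible} if it is $(-1)$-homogeneous, smooth on $\R^n\setminus\{0\}$, and divergence-free in $\mathcal D'(\R^n)$.

When $u_0$ is small, a profile is obtained by contraction in a critical space; see Cannone and Planchon \cite{CP}, Barraza \cite{Ba}, and Koch and Tataru \cite{KoTa}.
Its far-field expansion was found by Brandolese \cite{Br}.

The first large-data result is due to Jia and \v Sver\'ak \cite{JS}, who worked in $\R^3$ and used Leray--Schauder degree in a weighted space.
Energy-based constructions were then given by Korobkov and Tsai \cite{KT} and by Bradshaw and Tsai \cite{BT}.
Lai, Miao, and Zheng \cite{LMZ} obtained weak profiles for $3\le n\le5$ and proved smoothness for $n=4$.

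For $n\ge5$ the energy is supercritical for \eqref{eq:profile}.
This range was settled by Lai, Zhang, and Zheng \cite[Theorem~1.1]{LZZ}, and our purpose is to give a simpler proof of their result.

\begin{theorem}[Lai--Zhang--Zheng]\label{thm:main}
For every $n\ge5$ and every admissible $u_0$, there is a solution $(U,\Pi)$ of \eqref{eq:profile}, smooth on $\R^n$, for which the following hold.
\begin{enumerate}
\item[\textup{(i)}] The pressure $\Pi$ lies in $L^q(\R^n)$ whenever $n/2<q<\infty$, and for some $C>0$,
\[
 |U(y)|\le\frac C{\jp y}\quad(y\in\R^n),\qquad
 |U(y)-u_0(y)|\le\frac C{|y|^3}\quad(|y|\ge1),
\]
where $\jp y:=(1+|y|^2)^{1/2}$.
\item[\textup{(ii)}] Formula \eqref{eq:similarity} gives a smooth solution of \eqref{eq:NS}, and $u(t)\to u_0$ strongly in $H^1$ of every ball as $t\downarrow0$.
The distributional form of \eqref{eq:NS} and the local energy equality hold up to $t=0$, and $(u,p)$ is a local Leray solution with datum $u_0$.
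\end{enumerate}
\end{theorem}

The proof in \cite{LZZ} first builds a weak solution around an auxiliary Navier--Stokes flow.
To retain a maximum principle, it uses a weighted artificial compressibility scheme, DiPerna--Lions renormalization, and a recovery of the pressure in the limit.
It then lifts the solution to $\R^{n+1}$ and proves regularity there by hole-filling and a Stokes bootstrap in Morrey spaces.
We need none of these steps.
Instead we prove an a priori estimate for solutions that are already smooth and decaying.

Let $X_a$ be the Banach space of continuous fields with $\|f\|_{X_a}:=\sup_y\jp y^a|f(y)|<\infty$.
Let $\cK_\tau$ be the kernel of $e^{\tau\Delta}\mathbb P\dv$, where $\mathbb P$ is the Leray projection.
For a tensor field $F$ put
\begin{equation}\label{eq:T}
 TF:=\int_0^1\cK_{1-s}*F_s\,ds,\qquad F_s(z):=\frac1sF\Bigl(\frac z{\sqrt s}\Bigr).
\end{equation}
A \emph{mild profile} with datum $u_0$ is a field $U\in X_{3/5}$ satisfying
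\begin{equation}\label{eq:mild}
 U=e^\Delta u_0-T(U\otimes U).
\end{equation}
Its pressure is $\Pi:=\cR_i\cR_j(U_iU_j)$, where $\cR_i=\partial_i(-\Delta)^{-1/2}$.
The Picard iterates of \eqref{eq:mild} are
\[
 U^{(0)}:=0,\qquad U^{(k+1)}:=e^\Delta u_0-T(U^{(k)}\otimes U^{(k)}).
\]

\begin{theorem}\label{thm:apriori}
Let $n\ge5$, and let $u_0$ be admissible with $|u_0(x)|\le N/|x|$.
Then a mild profile with datum $u_0$ exists.
Every such profile has the properties listed in Theorem~\ref{thm:main} and satisfies
\begin{equation}\label{eq:apriori}
 \|U\|_{X_1}+\|U-U^{(n)}\|_{X_{n+1}}\le C(n,N).
\end{equation}
\end{theorem}

\begin{remark}
(1) The constant in \eqref{eq:apriori} involves no derivatives of $u_0$.
It comes from a compactness argument and is not explicit.

(2) Theorem~1.2 of \cite{LZZ} further describes the profile as a perturbation of the flow generated by a truncated datum.
That description plays no role in our proof, but we recover it for every mild profile in Appendix~\ref{app:cutoff}.

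(3) Like \cite{LZZ}, we do not address uniqueness or the regularity of arbitrary weak profiles.
\end{remark}

The proof has three parts.
First, each Picard iteration gains one power of decay, as Bradshaw and Phelps \cite{BP} observed and exploited in $\R^3$.
Hence $W:=U-U^{(n)}$ is $O(\jp y^{-n-1})$ for every mild profile, and the quantities
\begin{equation}\label{eq:AE}
 A:=1+\sup_{z\in\R^n,\ \rho>0}\rho^{2-n}\int_{B_\rho(z)}|W|^2,\qquad
 E_\gamma:=\int\jp y^\gamma\bigl(|W|^2+|\nabla W|^2\bigr)
\end{equation}
are finite for $0\le\gamma\le n-2$.
The classical maximum principle gives an upper bound for the modified Bernoulli function
\begin{equation}\label{eq:Phi}
 \Phi:=\Pi+\tfrac12|U|^2-\tfrac12\,y\cdot U .
\end{equation}
This function is also central in \cite{LZZ}; its backward counterpart was used by Ne\v cas, R\r u\v zi\v cka, and \v Sver\'ak \cite{NRS}.

Second, the energy identity and the head-pressure identity of Frehse and R\r u\v zi\v cka \cite{FR} give, respectively,
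\begin{equation}\label{eq:loop}
 E_{n-2}\le CA^{(n-2)/2}\qquad\text{and}\qquad A\le C+CA^{(4-n)/4}E_{n-2}^{1/2}.
\end{equation}
Together they imply $A\le C+C\sqrt A$, so both quantities are bounded.
The ingredients of this step appear in local form in \cite[Section~4.1]{LZZ}: a splitting of the potential of $|U|$, an $L^4$--Morrey inequality, and a weighted pressure estimate.
There they yield a Morrey bound that grows with the center of the ball.
The new observation is that the weight $\jp y^{n-2}$ makes the two global inequalities \eqref{eq:loop} close on each other.

Finally, the bound on $E_{n-2}$ forces a large maximum of $|U|$ to occur where the drift $y/2$ is much smaller than $U$.
The drift therefore disappears after blow-up.
The limit is a smooth stationary flow with nonpositive head pressure, and two integrations by parts show that it vanishes.
These use the test functions of \cite{FR} and \cite[Appendix~B]{LZZ}; a related rigidity result in dimension five is due to Chen, Wang, Wang, Yang, and Yu \cite{CWWYY}.
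For the forced stationary problem, the strategy of combining head-pressure estimates with degree theory is that of Struwe \cite{St} and Li and Yang \cite{LY}; see also \cite{WY,Ma}.

Section~\ref{sec:picard} sets up the Picard background, and Section~\ref{sec:integral} proves \eqref{eq:loop}.
Section~\ref{sec:decay} contains the blow-up argument and the proofs of both theorems.
Appendix~\ref{app:classical} states the five classical facts (F1)--(F5) that we quote, and Appendix~\ref{app:liouville} proves the Liouville lemma.
Appendix~\ref{app:cutoff} is a supplement.

\subsection*{Notation}

The dimension $n\ge5$ is fixed, and $u_0$ is admissible with $|u_0(x)|\le N/|x|$.
Repeated component indices are summed, and integrals without a domain are over $\R^n$.
We write $B_\rho(z)$ for open balls, $B_\rho=B_\rho(0)$, $(\dv F)_i=\partial_jF_{ij}$, and $(\Omega_v)_{ij}=\partial_jv_i-\partial_iv_j$.
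The space $C_b^\infty$ consists of the smooth fields that are bounded together with each of their derivatives.
We fix $\eta\in C_c^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$.
Unless we say otherwise, $C$ depends only on $n$, $N$, and any parameters shown as subscripts.
In particular, it does not depend on the profile.

\section{Picard background and mild profiles}\label{sec:picard}

For $d_1,d_2>0$ and $0\le a\le n+1$ we have
\begin{equation}\label{eq:elementary}
 d_1^{-n-1}d_2^{-a}\le\max\{d_1,d_2\}^{-a}\min\{d_1,d_2\}^{-n-1}
 \le C(d_1+d_2)^{-a}\bigl(d_1^{-n-1}+d_2^{-n-1}\bigr).
\end{equation}
This inequality gives the bounds on $T$ that we need.

\begin{lemma}\label{lem:T}
Let $1<a\le n+1$ and $F\in X_a$. Then
\[
 \|TF\|_{X_a}+[TF]_{C^{1/2}(\R^n)}\le C_a\|F\|_{X_a},
\]
and in the sense of distributions
\begin{equation}\label{eq:LT}
 \dv TF=0,\qquad \cL\,TF=\dv F+\nabla\cR_i\cR_jF_{ij}.
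\end{equation}
If also $F\in C_b^\infty$, then $TF\in C_b^\infty$.
\end{lemma}

\begin{proof}
Put $d_1=|y-z|+\sqrt{1-s}$ and $d_2=|z|+\sqrt s$.
Then $d_1+d_2\ge\jp y$ and $|F_s(z)|\le Cs^{a/2-1}d_2^{-a}\|F\|_{X_a}$.
Moreover,
\[
 \int\bigl(d_1^{-n-1}+d_2^{-n-1}\bigr)\,dz\le Cs^{-1/2}(1-s)^{-1/2}.
\]
Hence (F1) and \eqref{eq:elementary} give, for every $k\ge0$,
\begin{equation}\label{eq:slice}
 |\nabla^k(\cK_{1-s}*F_s)(y)|\le C_k\,s^{(a-3)/2}(1-s)^{-(k+1)/2}\jp y^{-a}\|F\|_{X_a}.
\end{equation}
Interpolating between $k=0$ and $k=1$ bounds the $C^{1/2}$ seminorm of $\cK_{1-s}*F_s$ by $Cs^{(a-3)/2}(1-s)^{-3/4}\|F\|_{X_a}$.
Since $a>1$, integration in $s$ proves the stated estimate.
If $F\in C_b^\infty$, we bound $\nabla^kTF$ by using \eqref{eq:slice} for $s<1/2$ and putting the derivatives on $F_s$ for $s>1/2$.

By scaling, $t^{-1/2}(TF)(\cdot/\sqrt t)=\int_0^t\cK_{t-s}*F_s\,ds$.
The norm $\|F_s\|_{L^n}=s^{-1/2}\|F\|_{L^n}$ is integrable near $s=0$.
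This Duhamel integral is therefore a divergence-free distributional solution of $(\partial_t-\Delta)v=\mathbb P\dv F_t$, which is \eqref{eq:LT} in similarity variables.
\end{proof}

\begin{proposition}\label{prop:mild}
The Picard iterates are divergence-free, belong to $C_b^\infty$, and satisfy
\begin{equation}\label{eq:picard}
 \|U^{(k)}\|_{X_1}+\|U^{(k)}-U^{(k-1)}\|_{X_k}\le C\qquad(1\le k\le n).
\end{equation}
Every mild profile $U$ has the following properties.
\begin{enumerate}
\item[\textup{(i)}] For $0\le k\le n$ we have $U-U^{(k)}\in X_{k+1}$, with norm bounded in terms of $n$, $N$, and an upper bound for $\|U\|_{X_{3/5}}$.
\item[\textup{(ii)}] With $\Lambda:=\max\{1,\|U\|_{L^\infty}\}$, we have $\|\nabla^kU\|_{L^\infty}\le C_k\Lambda^{k+1}$ for all $k\ge0$.
\item[\textup{(iii)}] The pair $(U,\Pi)$ is a smooth solution of \eqref{eq:profile}. Moreover, $\Pi\in L^q$ for $n/2<q<\infty$, and $\Pi(y)\to0$ as $|y|\to\infty$.
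\end{enumerate}
\end{proposition}

\begin{proof}
Since $u_0\in L^1+L^\infty$, the field $U^{(1)}=e^\Delta u_0$ lies in $C_b^\infty$ and is bounded by $C$.
Together with \eqref{eq:power}, this gives $\|U^{(1)}\|_{X_1}\le C$.
It is divergence-free, and $\cL U^{(1)}=0$ because $e^{t\Delta}u_0$ is self-similar.
For $1\le k\le n$, Lemma~\ref{lem:T} gives
\[
 \|T(f\otimes f-g\otimes g)\|_{X_{k+1}}\le C\bigl(\|f\|_{X_1}+\|g\|_{X_1}\bigr)\|f-g\|_{X_k}.
\]
The assertions about the iterates follow by induction from this inequality and Lemma~\ref{lem:T}.

If $U$ is a mild profile, then $U\otimes U\in X_{6/5}$, so $U\in X_1$ by \eqref{eq:mild} and Lemma~\ref{lem:T}.
This is (i) for $k=0$, and the same induction gives the other cases.

By \eqref{eq:mild} and scaling, the field $u$ in \eqref{eq:similarity} satisfies the integral equation \eqref{eq:duhamel} with $t_0=0$.
By the semigroup property it does so for every $t_0>0$.
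Since $|u|\le\sqrt2\Lambda$ for $t\ge1/2$, we obtain (ii) from (F2) with $t=1$ and $t_0=1-c_k\Lambda^{-2}$, where $c_k>0$ is small.

By \eqref{eq:LT}, the pair $(U,\Pi)$ solves \eqref{eq:profile} in distributions, so $\nabla\Pi$ is smooth.
We have $U\otimes U\in L^q$ for $q>n/2$, and $U\otimes U\in W^{1,2n}$ by (i) and (ii).
By (F3), $\Pi$ lies in the same spaces, and functions in $W^{1,2n}(\R^n)$ vanish at infinity.
\end{proof}

From now on $U$ is a mild profile, and we set
\[
 V:=U^{(n)},\qquad W:=U-V,\qquad
 G:=V\otimes W+W\otimes V+V\otimes V-U^{(n-1)}\otimes U^{(n-1)}.
\]
Then $W=-T(W\otimes W+G)$. By \eqref{eq:LT}, $W$ is divergence-free and
\begin{equation}\label{eq:W}
 \cL W+(W\cdot\nabla)W+\nabla P=-\dv G,\qquad P:=\cR_i\cR_j(W_iW_j+G_{ij}).
\end{equation}
By \eqref{eq:picard},
\begin{equation}\label{eq:G}
 |V|\le C\jp y^{-1},\qquad |G|\le C\jp y^{-1}|W|+C\jp y^{-n-1}.
\end{equation}
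Finally, $W\in X_{n+1}\cap C_b^\infty$, so $\nabla W\in X_n$ by (F4).
Thus the quantities $A$ and $E_\gamma$ ($0\le\gamma\le n-2$) in \eqref{eq:AE} are finite.
This justifies each absorption in the next section.

\section{A priori integral bounds for the profile}\label{sec:integral}

\subsection{Bernoulli bound and pressure identity}

\begin{lemma}\label{lem:max}
Let $M:=\frac12\|e^\Delta u_0\|_{X_1}$, so that $M\le C$. Then $h:=M-\Phi$ is nonnegative on $\R^n$.
\end{lemma}

\begin{proof}
With $b:=U-y/2$, the momentum equation in \eqref{eq:profile} reads
\begin{equation}\label{eq:lamb}
 -\Delta U+\Omega_Ub=\nabla h .
\end{equation}
Since $\Omega_U$ is antisymmetric, its scalar product with $b$ gives $b\cdot\nabla h=-b\cdot\Delta U$.
Its divergence gives $\Delta h=-b\cdot\Delta U-\frac12|\Omega_U|^2$.
Hence
\begin{equation}\label{eq:super}
 -\Delta h+b\cdot\nabla h=\tfrac12|\Omega_U|^2\ge0 .
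\end{equation}
By Proposition~\ref{prop:mild}, the functions $\Pi$, $|U|^2$, and $y\cdot(U-e^\Delta u_0)$ vanish at infinity.
So $\liminf_{|y|\to\infty}h\ge0$, and the weak maximum principle on large balls gives $h\ge0$.
\end{proof}

Following \cite{FR}, we exploit this sign by testing the pressure against a regularization of $|x|^{4-n}$.
For $\rho>0$ let
\[
 d:=(|x|^2+\rho^2)^{1/2},\qquad \psi_\rho:=\frac{d^{4-n}}{n-4},\qquad \phi_\rho:=-\Delta\psi_\rho .
\]
From $\nabla^2\psi_\rho=-d^{2-n}I+(n-2)d^{-n}x\otimes x$ we get $\phi_\rho=2d^{2-n}+(n-2)\rho^2d^{-n}$. Therefore
\begin{equation}\label{eq:positive}
 2d^{2-n}\le\phi_\rho\le nd^{2-n},\qquad
 Q_\rho:=\nabla^2\psi_\rho+\tfrac12\phi_\rho I=\frac{n-2}{d^n}\Bigl(x\otimes x+\frac{\rho^2}2I\Bigr).
\end{equation}
In particular, $Q_\rho$ is positive definite, and $Q_\rho\ge C^{-1}\rho^{2-n}I$ on $B_\rho$.

\begin{lemma}\label{lem:pressure}
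For $z\in\R^n$, $L\ge1$, and $0<\rho\le L$,
\begin{multline}\label{eq:pressure}
 \rho^{2-n}\int_{B_\rho(z)}|W|^2+\int_{B_L(z)}\frac{h\,dy}{(|y-z|+\rho)^{n-2}}\\
 \le CL^2+CL^{2-n}E_0+C|z|\int_{B_L(z)}\frac{|U|\,dy}{|y-z|^{n-2}} .
\end{multline}
\end{lemma}

\begin{proof}
Let $\widetilde\psi$ be the Newtonian potential of the radial function $\phi_\rho\mathbf 1_{B_L}$, whose mass is at most $CL^2$.
By Newton's theorem, $\nabla\widetilde\psi$ is Lipschitz, equals $\nabla\psi_\rho$ in $B_L$, and satisfies $|\nabla^2\widetilde\psi(x)|\le CL^2|x|^{-n}$ outside $B_L$.
In what follows all kernels are evaluated at $x=y-z$.
Since $U_iU_j\in L^n$, duality gives
\[
 \int_{B_L(z)}\Pi\,\phi_\rho=\int U_iU_j\,\partial_i\partial_j\widetilde\psi .
\]
Substituting $\Pi=M-h-\frac12|U|^2+\frac12y\cdot U$, we find
\begin{equation}\label{eq:pressure2}
 \int_{B_L(z)}\bigl(U\cdot Q_\rho U+h\phi_\rho\bigr)
 \le\int_{B_L(z)}\bigl(M+\tfrac12y\cdot U\bigr)\phi_\rho
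 +CL^2\int_{|y-z|>L}\frac{|U|^2\,dy}{|y-z|^n}.
\end{equation}
The flux of $U$ through each sphere centered at $z$ is zero, so $y\cdot U$ may be replaced by $z\cdot U$ on the right.
In the last integral we write $U=V+W$.
The part with $W$ is at most $CL^{-n}E_0$.
The part with $V$ is at most $C$ by H\"older's inequality, because $\|V\|_{L^{2n}}\le C$ and $L\ge1$.
Now \eqref{eq:pressure} follows from \eqref{eq:positive} and $\rho^{2-n}\int_{B_\rho(z)}|V|^2\le CL^2$.
\end{proof}

\subsection{Morrey and weighted energy estimates}

Let $\varphi=1$ or $\varphi=\jp y^{n-2}$.
Testing \eqref{eq:W} against $\varphi W$ gives
\begin{multline}\label{eq:energy}
 \int\varphi\Bigl(|\nabla W|^2+\frac{n-2}4|W|^2\Bigr)+\frac14\int(y\cdot\nabla\varphi)|W|^2\\
 =\frac12\int|W|^2\Delta\varphi+\int\Bigl(P+\frac12|W|^2\Bigr)W\cdot\nabla\varphi+\int G:\nabla(\varphi W).
\end{multline}
To justify this, first use $\eta(y/R)\varphi$ in place of $\varphi$, and let $R\to\infty$.
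Dominated convergence applies because $W,G\in X_{n+1}$, $\nabla W\in X_n$, and, by (F3),
\begin{equation}\label{eq:P}
 \int\jp y^{n-4}|P|^2\le C\int\jp y^{n-4}\bigl(|W|^4+|G|^2\bigr)<\infty .
\end{equation}

\begin{proposition}\label{prop:integral}
Every mild profile satisfies
\begin{equation}\label{eq:integral}
 A+E_{n-2}+\sup_{z\in\R^n}\int_{B_1(z)}\frac{h\,dy}{|y-z|^{n-2}}\le C .
\end{equation}
If $u_0=0$, then $U=0$.
\end{proposition}

\begin{proof}
If $u_0=0$, then $V=0$ and $G=0$, so \eqref{eq:energy} with $\varphi=1$ gives $U=W=0$.
We turn to \eqref{eq:integral}.

\smallskip\noindent\emph{Step 1.}
We show that $E_0\le C$.
By \eqref{eq:energy} with $\varphi=1$ and by \eqref{eq:G}, for every $\rho\ge1$,
\[
 E_0\le C\int|G|^2\le C+C\rho^{-2}E_0+C\int_{B_\rho}|W|^2 .
\]
The last term of \eqref{eq:pressure} vanishes at $z=0$. Hence, for $L\ge\rho$,
\[
 E_0\le C\rho^{n-2}L^2+C\bigl(\rho^{-2}+(\rho/L)^{n-2}\bigr)E_0 .
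\]
Taking $L=\rho^2$ with $\rho$ large gives $E_0\le C$.

\smallskip\noindent\emph{Step 2.}
We bound $E_{n-2}$ in terms of $A$.
The weight $\varphi=\jp y^{n-2}$ satisfies $y\cdot\nabla\varphi\ge0$ and $|\nabla^k\varphi|\le C\jp y^{n-2-k}$ for $k=1,2$.
Young's inequality in \eqref{eq:energy}, followed by \eqref{eq:P} and \eqref{eq:G}, gives
\begin{equation}\label{eq:weighted}
\begin{aligned}
 E_{n-2}&\le C\int\jp y^{n-4}\bigl(|W|^2+|W|^4+|P|^2\bigr)+C\int\jp y^{n-2}|G|^2\\
 &\le C+CE_{n-4}+C\int\jp y^{n-4}|W|^4 .
\end{aligned}
\end{equation}
For the quartic term we use Hedberg's argument \cite{He}.
Let $\cM$ be the Hardy--Littlewood maximal operator.
Comparing $W(y)$ with its mean over $B_r(y)$, we have for every $r>0$
\[
 |W(y)|\le\frac C{r^n}\int_{B_r(y)}|W|+C\int_{B_r(y)}\frac{|\nabla W(z)|}{|y-z|^{n-1}}\,dz
 \le\frac{C\sqrt A}r+Cr\,\cM(|\nabla W|)(y).
\]
Optimizing in $r$ gives $|W|^4\le CA\,\cM(|\nabla W|)^2$.
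By (F3), the last integral in \eqref{eq:weighted} is thus at most $CAE_{n-4}$.
Since $A\ge1$, H\"older's inequality yields
\[
 E_{n-2}\le C+CAE_{n-4}\le C+CA\,E_0^{2/(n-2)}E_{n-2}^{(n-4)/(n-2)}.
\]
By Step~1 and Young's inequality,
\begin{equation}\label{eq:EA}
 E_{n-2}\le CA^{(n-2)/2}.
\end{equation}

\smallskip\noindent\emph{Step 3.}
We bound $A$.
Radii $\rho\ge1$ contribute at most $E_0$ to the supremum in \eqref{eq:AE}.
For $\rho\le1$ we use \eqref{eq:pressure} with $L=1$, noting that $|z||V|\le C$ on $B_1(z)$.
Letting $\rho\downarrow0$ in the term containing $h$, we obtain
\begin{equation}\label{eq:AJ}
 A+\sup_z\int_{B_1(z)}\frac{h\,dy}{|y-z|^{n-2}}\le C+CJ,\qquad
 J:=\sup_z\,\jp z\int_{B_1(z)}\frac{|W|\,dy}{|y-z|^{n-2}}.
\end{equation}
Fix $z$ and $\delta>0$.
Since $\int_{B_r(z)}|W|\le C\sqrt A\,r^{n-1}$ for all $r>0$, summing over dyadic annuli gives
\[
 \int_{B_\delta(z)}\frac{|W|\,dy}{|y-z|^{n-2}}\le C\delta\sqrt A .
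\]
On the remaining set, which may be empty, the Cauchy--Schwarz inequality and $n>4$ give
\[
 \int_{B_1(z)\setminus B_\delta(z)}\frac{|W|\,dy}{|y-z|^{n-2}}
 \le C\delta^{(4-n)/2}\|W\|_{L^2(B_1(z))}
 \le C\delta^{(4-n)/2}\jp z^{(2-n)/2}E_{n-2}^{1/2}.
\]
Choose $\delta=\varepsilon\sqrt A/\jp z$ with $\varepsilon>0$, and multiply both estimates by $\jp z$.
All powers of $\jp z$ cancel, and \eqref{eq:EA} gives
\[
 J\le C\varepsilon A+C_\varepsilon A^{(4-n)/4}E_{n-2}^{1/2}\le C\varepsilon A+C_\varepsilon\sqrt A .
\]
For small $\varepsilon$, \eqref{eq:AJ} now implies $A\le C+C\sqrt A$.
Hence $A\le C$ and $J\le C$, and \eqref{eq:integral} follows from \eqref{eq:EA} and \eqref{eq:AJ}.
\end{proof}

\section{Existence and spatial decay of the profile}\label{sec:decay}

\subsection{Pointwise bound via blow-up}

\begin{proposition}\label{prop:pointwise}
Every mild profile satisfies $\|U\|_{X_{3/5}}\le C$.
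\end{proposition}

\begin{proof}
\emph{Step 1.}
With $\Lambda$ as in Proposition~\ref{prop:mild}, we claim that
\begin{equation}\label{eq:pointwise}
 |U(y)|^n\le C\Bigl(\frac{\Lambda^2}{\jp y}\Bigr)^{n-2}\qquad(y\in\R^n).
\end{equation}
Let $m=|U(y)|$.
If $m\le4\sup_{B_1(y)}|V|$, then $m\le C\jp y^{-1}$ and the claim holds.
Suppose that $m$ is larger.
We have $|\nabla U|\le C_1\Lambda^2$, where we may assume $C_1\ge1$.
Put $r=m/(2C_1\Lambda^2)\le1$.
On $B_r(y)$ we then have $|U|\ge m/2$, and hence $|W|\ge m/4$.
By the Sobolev inequality and \eqref{eq:integral},
\[
 m^2r^{n-2}\le C\|W\|_{L^{2n/(n-2)}(B_1(y))}^2\le C\|W\|_{H^1(B_1(y))}^2\le C\jp y^{2-n},
\]
which is \eqref{eq:pointwise}.
Since $(n-2)/n\ge3/5$, it remains to show that $\Lambda\le C$.

\smallskip\noindent\emph{Step 2.}
Suppose that there are mild profiles $U_\ell$, with admissible data bounded by $N/|x|$, such that $\Lambda_\ell=\|U_\ell\|_{L^\infty}\to\infty$.
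Let $h_\ell$ be the associated functions from Lemma~\ref{lem:max}, and choose $y_\ell$ with $|U_\ell(y_\ell)|=\Lambda_\ell$.
At $y_\ell$, estimate \eqref{eq:pointwise} reads $\jp{y_\ell}^{n-2}\le C\Lambda_\ell^{n-4}$.
In particular, $y_\ell/\Lambda_\ell\to0$.

Define
\[
 v_\ell(x):=\frac1{\Lambda_\ell}U_\ell\Bigl(y_\ell+\frac x{\Lambda_\ell}\Bigr),\qquad
 g_\ell(x):=\frac1{\Lambda_\ell^2}h_\ell\Bigl(y_\ell+\frac x{\Lambda_\ell}\Bigr)\ge0 .
\]
Then $|v_\ell(0)|=1$ and $\dv v_\ell=0$, and \eqref{eq:lamb} becomes
\begin{equation}\label{eq:rescaled}
 -\Delta v_\ell+\Omega_{v_\ell}\Bigl(v_\ell-\frac{y_\ell}{2\Lambda_\ell}-\frac x{2\Lambda_\ell^2}\Bigr)=\nabla g_\ell .
\end{equation}
The Morrey and potential bounds in \eqref{eq:integral} are scale-invariant.
Using also $|V|\le C$, we get
\[
 \int_{B_R}|v_\ell|^2\le CR^{n-2}\quad(0<R\le\Lambda_\ell),\qquad
 \int_{B_{\Lambda_\ell}(z)}\frac{g_\ell\,dx}{|x-z|^{n-2}}\le C\quad(z\in\R^n).
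\]
By Proposition~\ref{prop:mild}(ii), $|\nabla^kv_\ell|\le C_k$ for every $k\ge0$.
By \eqref{eq:rescaled}, $\nabla g_\ell$ and all its derivatives are locally bounded uniformly in $\ell$.
The potential bound controls $g_\ell$ in $L^1(B_1)$.
A subsequence of $(v_\ell,g_\ell)$ therefore converges in $C^\infty_{\mathrm{loc}}(\R^n)$ to a pair $(v,g)$.
By \eqref{eq:rescaled} and Fatou's lemma, this pair satisfies the hypotheses of Lemma~\ref{lem:liouville}.
Hence $v=0$, contradicting $|v(0)|=1$.
\end{proof}

\subsection{Far-field asymptotics and proofs of \texorpdfstring{Theorems~\ref*{thm:main} and~\ref*{thm:apriori}}{Theorems 1.1 and 1.2}}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:apriori}]
\emph{Step 1.}
We construct a mild profile. On $X_{3/5}\times[0,1]$ define
\[
 \mathcal T(U,\sigma):=\max\{2\sigma-1,0\}\,e^\Delta u_0-\min\{2\sigma,1\}\,T(U\otimes U).
\]
By Lemma~\ref{lem:T}, the map $U\mapsto T(U\otimes U)$ is continuous and sends bounded subsets of $X_{3/5}$ to bounded subsets of $X_{6/5}\cap C^{1/2}$.
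Thus $\mathcal T$ is compact by the Arzel\`a--Ascoli theorem, and $\mathcal T(\cdot,0)=0$.

Suppose that $U=\mathcal T(U,\sigma)$.
If $0<\sigma\le1/2$, then $2\sigma U$ is a mild profile with zero datum, so $U=0$ by Proposition~\ref{prop:integral}.
If $\sigma\ge1/2$, then $U$ is a mild profile with datum $(2\sigma-1)u_0$, so $\|U\|_{X_{3/5}}\le C$ by Proposition~\ref{prop:pointwise}.
By (F5), a mild profile with datum $u_0$ exists.

Now let $U$ be any such profile.
Propositions~\ref{prop:mild} and~\ref{prop:pointwise} give \eqref{eq:apriori}, the integrability of $\Pi$, and the fact that $(U,\Pi)$ and $(u,p)$ are smooth solutions.
In the rest of the proof, constants may depend on $u_0$.

\smallskip\noindent\emph{Step 2.}
We show that $|U-u_0|\le C|y|^{-3}$.
Since $|\Delta u_0|\le C|x|^{-3}$, \eqref{eq:power} gives
\[
 |e^\Delta u_0-u_0|(y)\le\int_0^1|e^{s\Delta}\Delta u_0|(y)\,ds\le C|y|^{-3}.
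\]
As $U-e^\Delta u_0\in X_2$, we get $|U-u_0|\le C|y|^{-2}$ for $|y|\ge1$.
The same bound is clear for $0<|y|\le1$.
Rescaling it gives
\begin{equation}\label{eq:trace0}
 |u(t,x)-u_0(x)|\le C\sqrt t\,|x|^{-2}.
\end{equation}
Since $|u|+|u_0|\le C|x|^{-1}$, it follows that $|u\otimes u-u_0\otimes u_0|\le C|x|^{-3}$ for $t\le1$.

Next, $u_0\otimes u_0\in L^2+L^n$, so $p_0:=\cR_i\cR_j(u_{0,i}u_{0,j})$ is a well-defined $(-2)$-homogeneous function.
It is smooth away from the origin because its Laplacian is.
Hence
\[
 f_0:=\mathbb P\dv(u_0\otimes u_0)=\dv(u_0\otimes u_0)+\nabla p_0
\]
is a $(-3)$-homogeneous, locally integrable field with $|f_0|\le C|x|^{-3}$. We write
\[
 T(U\otimes U)=\int_0^1e^{(1-s)\Delta}f_0\,ds+\int_0^1\cK_{1-s}*(u\otimes u-u_0\otimes u_0)(s)\,ds .
\]
By \eqref{eq:power}, both integrands are bounded by $C(1-s)^{-1/2}|y|^{-3}$.
With \eqref{eq:mild}, this completes the proof of Theorem~\ref{thm:main}(i).

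\smallskip\noindent\emph{Step 3.}
We treat the initial time.
Applying (F4) with $k=4$ to $U-u_0$ gives $|\nabla(U-u_0)|\le C|y|^{-9/4}$ for $|y|\ge2$.
This also holds for $0<|y|\le2$, where $\nabla U$ is bounded and $|\nabla u_0|\le C|y|^{-2}$.
In particular $|\nabla U|\le C\jp y^{-2}$.
After rescaling,
\begin{equation}\label{eq:trace1}
 |\nabla u(t,x)-\nabla u_0(x)|\le\frac{Ct^{1/8}}{|x|^{9/4}},\qquad
 |u(t,x)|\le\frac C{|x|},\qquad |\nabla u(t,x)|\le\frac C{|x|^2}.
\end{equation}
Since $9/2<n$, \eqref{eq:trace0} and \eqref{eq:trace1} show that $u(t)\to u_0$ in $H^1$ of every ball.

We also have $\|p(t)\|_{L^n}=t^{-1/2}\|\Pi\|_{L^n}$.
Thus $|u|^3$, $|\nabla u|^2$, and $|p|^{3/2}$ are locally integrable on $[0,\infty)\times\R^n$, and so is $|p||u|$.
The weak formulation and the local energy equality hold on $[t_0,\infty)$ for each $t_0>0$ by smoothness, and we may now let $t_0\downarrow0$ in both.
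The energy equality becomes
\[
 \iint|\nabla u|^2\varphi=\frac12\int|u_0|^2\varphi(0,\cdot)
 +\iint\Bigl[\frac12|u|^2(\partial_t+\Delta)\varphi+\Bigl(p+\frac12|u|^2\Bigr)u\cdot\nabla\varphi\Bigr]
\]
for all $\varphi\in C_c^\infty([0,\infty)\times\R^n)$.
Finally, by \eqref{eq:trace1}, the quantity $\sup_{t>0}\|u(t)\|_{H^1(B_1(x_0))}$ is bounded in $x_0$ and tends to zero as $|x_0|\to\infty$.
So $(u,p)$ is a local Leray solution in the sense of \cite{LR,JS}.
\end{proof}

\appendix

\section{Classical estimates}\label{app:classical}

\noindent(F1) \emph{The Oseen kernel} (see \cite[Section~3]{KNSS} and \cite[Chapter~11]{LR}).
If $\mathcal G_\tau$ is the heat kernel, then $\cK_\tau$ has components $\delta_{ij}\partial_l\mathcal G_\tau+\int_\tau^\infty\partial_i\partial_j\partial_l\mathcal G_s\,ds$.
Hence $\cK_\tau(x)=\tau^{-(n+1)/2}\cK_1(x/\sqrt\tau)$, $e^{s\Delta}\cK_\tau=\cK_{\tau+s}$, and
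\[
 |\nabla^k\cK_\tau(x)|\le C_k(|x|+\sqrt\tau)^{-n-1-k}\qquad(k\ge0).
\]
Both $\mathcal G_\tau$ and $\sqrt\tau|\cK_\tau|$ are at most $C\sqrt\tau(|x|+\sqrt\tau)^{-n-1}$.
This majorant has integral $C$ and is at most $C|x|^{-n}$.
Splitting the integral below at $|z|=|y|/2$ therefore gives
\begin{equation}\label{eq:power}
 \int\bigl(\mathcal G_\tau+\sqrt\tau|\cK_\tau|\bigr)(y-z)\,|z|^{-a}\,dz\le C_a|y|^{-a}\qquad(0<a<n,\ \tau>0).
\end{equation}

\smallskip\noindent(F2) \emph{Bounded mild solutions} \cite[Section~4 and Proposition~4.1]{KNSS}.
A bounded solution on $[t_0,t_1)\times\R^n$ of
\begin{equation}\label{eq:duhamel}
 u(t)=e^{(t-t_0)\Delta}u(t_0)-\int_{t_0}^t\cK_{t-s}*(u\otimes u)(s)\,ds,\qquad \dv u(t_0)=0,
\end{equation}
is determined by $u(t_0)$.
For $t>t_0$ it is smooth and $u(t)\in C_b^\infty$.
There are $\varepsilon_k,C_k>0$, depending only on $n$ and $k$, such that $\|u(t_0)\|_{L^\infty}\le K$ implies
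\[
 \|\nabla^ku(t)\|_{L^\infty}\le C_kK(t-t_0)^{-k/2}\qquad\text{for }0<t-t_0<\varepsilon_kK^{-2}.
\]

\smallskip\noindent(F3) \emph{Singular integrals} \cite[Chapters~I and~V]{Stein}.
The operators $\cR_i\cR_j$ and $\cM$ are bounded on $L^q(\R^n)$ for $1<q<\infty$.
They are also bounded on $L^2(\jp y^\gamma dy)$ for $|\gamma|<n$, since this is an $A_2$ weight.
We use only $\gamma=n-4$.

\smallskip\noindent(F4) \emph{Interpolation} \cite{Ni}.
For $k\ge2$ and smooth $f$,
\[
 |\nabla f(y)|\le C_k\|f\|_{L^\infty(B_1(y))}^{1-1/k}\|f\|_{C^k(B_1(y))}^{1/k}.
\]

\smallskip\noindent(F5) \emph{The Leray--Schauder theorem} \cite[Theorem~11.6]{GT}.
Let $X$ be a Banach space, and let $\mathcal T:X\times[0,1]\to X$ be continuous and compact with $\mathcal T(\cdot,0)=0$.
If the solutions of $x=\mathcal T(x,\sigma)$, $0\le\sigma\le1$, form a bounded set, then $\mathcal T(\cdot,1)$ has a fixed point.

\section{A stationary head-pressure Liouville lemma}\label{app:liouville}

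In the following lemma, $v$ is a stationary Navier--Stokes flow and $-g$ is its head pressure.

\begin{lemma}\label{lem:liouville}
Let $n\ge5$. Suppose that $v$ and $g\ge0$ are smooth on $\R^n$ and satisfy
\begin{equation}\label{eq:steady}
 -\Delta v+\Omega_vv=\nabla g,\qquad\dv v=0,
\end{equation}
together with
\[
 \sup_{R\ge1}R^{2-n}\int_{B_R}|v|^2<\infty,\qquad
 \sup_{z\in\R^n}\int\frac{g\,dx}{|x-z|^{n-2}}<\infty .
\]
Then $v=0$.
\end{lemma}

\begin{proof}
Here constants depend on $n$ and the two suprema.
The function $\Gamma:=1+(-\Delta)^{-1}g$ is smooth and satisfies $-\Delta\Gamma=g$ and $1\le\Gamma\le C$.
For $f\in C_c^\infty(\R^n)$, the classical ground-state substitution gives
\[
 \int\frac g\Gamma f^2=\int\nabla\Gamma\cdot\nabla\frac{f^2}\Gamma
 =\int|\nabla f|^2-\int\Bigl|\nabla f-\frac f\Gamma\nabla\Gamma\Bigr|^2 .
\]
Hence
\begin{equation}\label{eq:hardy}
 \int gf^2\le C\int|\nabla f|^2 .
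\end{equation}

Put $w:=\jp x^{2-n}$, so that $\int gw\le C$.
For $R\ge1$ let $\zeta:=\eta(x/R)\sqrt{\psi_1}$.
By direct differentiation and \eqref{eq:positive},
\begin{equation}\label{eq:zeta}
 |\nabla\zeta|^2+|\nabla^2(\zeta^2)|\le Cw\mathbf 1_{B_{2R}},\qquad
 -\Delta(\zeta^2)\ge2w\quad\text{on }B_R .
\end{equation}
Testing \eqref{eq:steady} against $\zeta^2v$ gives
\[
 \int\zeta^2|\nabla v|^2-\frac12\int|v|^2\Delta(\zeta^2)=-2\int g\,\zeta v\cdot\nabla\zeta .
\]
By hypothesis, $\int_{B_{2R}\setminus B_R}w|v|^2\le C$.
Using \eqref{eq:zeta}, and then \eqref{eq:hardy} for the components of $\zeta v$, we obtain
\[
 Y:=\int\zeta^2|\nabla v|^2+\int_{B_{2R}}w|v|^2
 \le C+C\Bigl(\int gw\Bigr)^{1/2}\Bigl(\int g|\zeta v|^2\Bigr)^{1/2}
 \le C+C\sqrt Y .
\]
So $Y\le C$ uniformly in $R$, and therefore $w(g+|v|^2)\in L^1(\R^n)$.

The divergence of \eqref{eq:steady} is $\partial_i\partial_j(v_iv_j)=\Delta(g+\frac12|v|^2)$.
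Test this against $\zeta^2$ and let $R\to\infty$, using \eqref{eq:zeta} and dominated convergence.
The result is
\[
 \int\bigl(v\cdot Q_1v+g\phi_1\bigr)=0 .
\]
Since $g\phi_1\ge0$ and $Q_1$ is positive definite, $v=0$.
\end{proof}

\section{Comparison with the parabolic background}\label{app:cutoff}

We show that every mild profile also has the structure described in \cite[Theorem~1.2]{LZZ}.
Nothing above depends on this appendix, and constants here may depend on $u_0$ and $R$.
We use the truncated datum of \cite[Lemma~2.1]{LZZ}:
\[
 u_0^R:=\dv\Bigl[\bigl(1-\eta(x/R)\bigr)\frac{u_0\otimes x-x\otimes u_0}{n-2}\Bigr].
\]
The fraction is antisymmetric, and its divergence is $u_0$ by homogeneity.
So $u_0^R$ is smooth and divergence-free, vanishes in $B_R$, and equals $u_0$ outside $B_{2R}$.
Moreover, $u_0^R=R^{-1}u_0^1(\cdot/R)$.

\begin{proposition}
Let $U$ be a mild profile with datum $u_0$.
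For all large $R$, the datum $u_0^R$ generates a unique bounded mild solution $u^R$ on $[0,1]$, smooth for $t>0$.
Put
\[
 V^R:=u^R(1),\qquad W^R:=U-V^R,\qquad S^R:=(2\partial_t+y\cdot\nabla+1)u^R\big|_{t=1},
\]
and let $\Pi^R$ and $\Phi^R$ be formed from $V^R$ as $\Pi$ and $\Phi$ are formed from $U$.
Then $S^R,W^R\in X_{n+1}$, the field $W^R$ is divergence-free and lies in $H^1$, $\Phi\le\sup\Phi^R<\infty$, and
\[
 \int\Bigl(|\nabla W^R|^2+\frac{n-2}4|W^R|^2+\bigl((W^R\cdot\nabla)V^R\bigr)\cdot W^R\Bigr)=\frac12\int S^R\cdot W^R .
\]
\end{proposition}

\begin{proof}
Use \eqref{eq:elementary} with $d_1=|y-z|+\sqrt\tau$ and $d_2=|z|+1$.
It shows that convolution with $\mathcal G_\tau$ or $\sqrt\tau|\cK_\tau|$ is bounded on $X_a$, uniformly for $0<\tau\le1$ and $0\le a\le n+1$.
By contraction, the data $u_0^r$ ($1/2\le r\le2$) thus generate mild solutions $u^r$ on a common interval $[0,t_*]$, $t_*\le1$.
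These solutions are bounded in $X_1$ and satisfy
\[
 \|u^r(t)-u^1(t)\|_{X_1}\le C\|u_0^r-u_0^1\|_{X_1}\le C|r-1| .
\]
By scaling and (F2), for every $R>0$ the solution with datum $u_0^R$ is $u^R(t,x)=R^{-1}u^1(t/R^2,x/R)$.
It exists on $[0,2]$ once $R^2\ge2/t_*$.

Let $(\widetilde u,\delta)$ be either $(u,1)$ or $(u^r,|r-1|)$, and put $D:=\widetilde u-u^1$. Then
\[
 D(t)=e^{t\Delta}D(0)-\int_0^t\cK_{t-s}*\bigl(\widetilde u\otimes D+D\otimes u^1\bigr)(s)\,ds,
\]
where $D(0)$ is supported in $\overline{B_4}$ and has $L^1$ norm at most $C\delta$.
We claim that $|D|\le C\delta|x|^{-1}\jp x^{-k}$ on $(0,t_*]$ for $0\le k\le n$.
The case $k=0$ is known, and it settles every $k$ on $B_8$.
If the claim holds for some $k<n$, then the tensor above is bounded by $C\delta(|x|^{-2}\mathbf 1_{B_1}+\jp x^{-k-2})$.
For $|x|\ge8$, the compactly supported terms contribute at most $C\delta|x|^{-n-1}$ to $D$, and the remaining term at most $C\delta|x|^{-k-2}$.
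This proves the claim by induction.

Take $k=n$ and $t=R^{-2}$, and rescale.
The choice $\widetilde u=u$ gives the decay $W^R=O(|y|^{-n-1})$.
The choice $\widetilde u=u^r$, after division by $r-1$ and passage to the limit $r\to1$, gives the same decay for $S^R$.
Both fields are continuous, so they lie in $X_{n+1}$.
By (F2) and (F4), $\nabla W^R\in X_n$.

Subtracting \eqref{eq:NS} for $u^R$ at $t=1$ from \eqref{eq:profile} gives
\[
 \cL W^R+(U\cdot\nabla)W^R+(W^R\cdot\nabla)V^R+\nabla(\Pi-\Pi^R)=\tfrac12S^R,\qquad \dv W^R=0,
\]
with $\Pi-\Pi^R\in L^2$.
Testing against $W^R$ as in \eqref{eq:energy} yields the energy identity.
As in Proposition~\ref{prop:mild}(iii), $\Pi^R$ is continuous and vanishes at infinity.
Hence $\Phi^R$ is bounded and $\Phi-\Phi^R\to0$ at infinity.
The maximum principle for \eqref{eq:super} then gives $\Phi\le\sup\Phi^R$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} O.~A. Barraza, \emph{Self-similar solutions in weak $L^p$-spaces of the Navier--Stokes equations}, Rev. Mat. Iberoamericana \textbf{12} (1996), 411--439.

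\bibitem{BP} Z.~Bradshaw and P.~Phelps, \emph{Spatial decay of discretely self-similar solutions to the Navier--Stokes equations}, Pure Appl. Anal. \textbf{5} (2023); arXiv:2202.08352.

\bibitem{BT} Z.~Bradshaw and T.-P. Tsai, \emph{Forward discretely self-similar solutions of the Navier--Stokes equations II}, Ann. Henri Poincar\'e \textbf{18} (2017), 1095--1119.

\bibitem{Br} L.~Brandolese, \emph{Fine properties of self-similar solutions of the Navier--Stokes equations}, Arch. Ration. Mech. Anal. \textbf{192} (2009), 375--401.

\bibitem{CP} M.~Cannone and F.~Planchon, \emph{Self-similar solutions for Navier--Stokes equations in $\R^3$}, Comm. Partial Differential Equations \textbf{21} (1996), 179--193.

\bibitem{CWWYY} Y.~Chen, W.~Wang, X.~Wang, G.~Yang, and J.~Yu, \emph{Critical Morrey rigidity and removable singularities for five-dimensional stationary Navier--Stokes flows}, arXiv:2608.29664 (2026).

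\bibitem{FR} J.~Frehse and M.~R\r u\v zi\v cka, \emph{On the regularity of the stationary Navier--Stokes equations}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{21} (1994), 63--95.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{He} L.~I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. \textbf{36} (1972), 505--510.

\bibitem{JS} H.~Jia and V.~\v Sver\'ak, \emph{Local-in-space estimates near initial time for weak solutions of the Navier--Stokes equations and forward self-similar solutions}, Invent. Math. \textbf{196} (2014), 233--265.

\bibitem{KNSS} G.~Koch, N.~Nadirashvili, G.~Seregin, and V.~\v Sver\'ak, \emph{Liouville theorems for the Navier--Stokes equations and applications}, Acta Math. \textbf{203} (2009), 83--105.

\bibitem{KoTa} H.~Koch and D.~Tataru, \emph{Well-posedness for the Navier--Stokes equations}, Adv. Math. \textbf{157} (2001), 22--35.

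\bibitem{KT} M.~Korobkov and T.-P. Tsai, \emph{Forward self-similar solutions of the Navier--Stokes equations in the half space}, Anal. PDE \textbf{9} (2016), 1811--1827.

\bibitem{LMZ} B.~Lai, C.~Miao, and X.~Zheng, \emph{Forward self-similar solutions of the Navier--Stokes equations in $\R^n$}, arXiv:2609.33316 (2026).

\bibitem{LZZ} B.~Lai, R.~Zhang, and X.~Zheng, \emph{Smooth forward self-similar solutions of the incompressible Navier--Stokes equations in high dimensions}, arXiv:2611.22463 (2026).

\bibitem{LR} P.~G. Lemari\'e-Rieusset, \emph{Recent Developments in the Navier--Stokes Problem}, Chapman \& Hall/CRC, 2002.

\bibitem{LY} Y.~Y. Li and Z.~Yang, \emph{Regular solutions of the stationary Navier--Stokes equations on high dimensional Euclidean space}, Comm. Math. Phys. \textbf{394} (2022), 711--734.

\bibitem{Ma} Q.~Ma, \emph{Homogeneous solutions of the stationary Navier--Stokes equations in arbitrary dimension}, arXiv:2610.11301 (2026).

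\bibitem{NRS} J.~Ne\v cas, M.~R\r u\v zi\v cka, and V.~\v Sver\'ak, \emph{On Leray's self-similar solutions of the Navier--Stokes equations}, Acta Math. \textbf{176} (1996), 283--294.

\bibitem{Ni} L.~Nirenberg, \emph{On elliptic partial differential equations}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{13} (1959), 115--162.

\bibitem{Stein} E.~M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{St} M.~Struwe, \emph{Regular solutions of the stationary Navier--Stokes equations on $\R^5$}, Math. Ann. \textbf{302} (1995), 719--741.

\bibitem{WY} W.~Wang and G.~Yang, \emph{Regular solutions of the stationary Navier--Stokes equations in arbitrarily high dimensions}, arXiv:2609.24206 (2026).

\end{thebibliography}

\end{document}
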